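\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Spectral independence and the spectral gap of the Glauber dynamics on sparse graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain, Pham and Vuong proved that the Glauber dynamics of a $(C,\eta)$-spectrally independent spin system on an $n$-vertex graph of maximum degree $\Delta$ has spectral gap at least $\Delta^{-O(C)}/n$. We replace the maximum degree by the maximum \emph{average} degree, provided that each vertex of large degree has a safe spin, meaning one spin whose conditional probability is always bounded below. Our theorem contains theirs as a special case. In particular:
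\begin{itemize}
\item For the hardcore model with fugacity $\lambda$ on a graph of maximum average degree at most $2k$, the gap is at least $[2(1+\lambda)\max\{1,20k\lambda\}^{C}n]^{-1}$. Thus on planar graphs, and on every class of bounded degeneracy, spectral independence is equivalent to a gap of optimal order under all pinnings, however large the degrees are.
\item The exponent $C$ is optimal for every positive integer $C$.
\item The safe spin cannot be dispensed with. Every graph of maximum degree $\Delta$, even a star, carries a spectrally independent system whose gap is polynomially small in $\Delta$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. A \emph{$q$-spin system} on $G$ is given by non-negative interactions $A_{uv}:[q]^2\to\mathbb R_{\ge0}$ on the edges and non-negative fields $h_v:[q]\to\mathbb R_{\geq0}$ on the vertices. Its Gibbs distribution on $[q]^V$ is
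\[
\mu(\sigma)\propto\prod_{\{u,v\}\in E}A_{uv}(\sigma_u,\sigma_v)\prod_{v\in V}h_v(\sigma_v).
\]
The following examples are worth keeping in mind.
\begin{itemize}
\item The hardcore model with fugacity $\lambda$, in which an independent set $I$ of $G$ has probability proportional to $\lambda^{|I|}$.
\item The Widom--Rowlinson model. Each vertex is vacant or holds a particle of one of several types, each particle has weight $\lambda$, and particles of different types may not be adjacent.
\item More generally, any system with a single symmetric interaction matrix $A$ in which one row is entrywise at least every other row.
\end{itemize}

A step of the \emph{Glauber dynamics} picks a uniformly random vertex and redraws its spin from $\mu$, conditioned on all the other spins. We write $\gamma$ for the spectral gap of this chain. The best one can hope for is $\gamma=\Omega(1/n)$, which gives mixing in $O(n)$ steps from a warm start.

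A general route to such bounds is \emph{spectral independence}, introduced by Anari, Liu and Oveis Gharan \cite{ALO} and extended to $q>2$ in \cite{CGSV,FGYZ}. It asks that the influence matrix of every conditional distribution have largest eigenvalue at most $C$. A second parameter $\eta<1$ controls conditional distributions with few free vertices (Definition~\ref{def:SI}). The local-to-global theorem of Alev and Lau \cite{AL} then gives a gap that is inverse polynomial in $n$. Chen, Liu and Vigoda \cite{CLV} obtained optimal mixing when the maximum degree $\Delta$ is bounded and the marginals are bounded below. Jain, Pham and Vuong \cite[Theorem~1.1]{JPV} removed the assumption on marginals for the spectral gap: if $n\ge50\lceil2C\rceil\Delta$, then
\begin{equation}\label{eq:JPV}
\gamma\ \ge\ c\,\frac{(1-\eta)^{1+2C}}{(25\Delta\lceil2C\rceil)^{5\lceil2C\rceil}}\cdot\frac1n
\end{equation}
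for a universal $c>0$. This is still the bound quoted in this generality (see e.g.\ \cite{BR}).

Later work removes the dependence on $\Delta$ under stronger hypotheses. Chen, Feng, Yin and Zhang \cite{CFYZ} treat two-spin systems that remain spectrally independent under external fields, and reduce to the same system at a lower fugacity. Chen and Feng \cite{CF} assume coupling independence and reduce to subgraphs of smaller maximum degree. Miao and Yin \cite{MY} assume spectral stability for the field dynamics together with bounds on marginals. Guo and Pan \cite{GP} show that spectral independence suffices if the supports are connected and \emph{all} positive conditional marginals are bounded below.

These results leave out a basic situation: a sparse graph with some vertices of very large degree, such as a planar graph or a sparse random graph. In the hardcore model at fixed fugacity, such a vertex may be occupied with probability $e^{-\Theta(\Delta)}$, and when occupied it blocks $\Delta$ other vertices. What is known here is tied to particular graph classes. Hayes \cite{Hay} gave a criterion in terms of the spectral radius, which covers $\lambda=O(\Delta^{-1/2})$ on planar graphs. Trees are treated in \cite{EHSV,CYYZ}, and bipartite graphs with a degree bound on one side in \cite{CLY,CF}. The planar hardcore model at small constant fugacity has recently been handled by an operator expansion (see the account in \cite{Yang}). We ask whether the maximum degree in \eqref{eq:JPV} can be replaced by a measure of sparsity.

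\subsection{Our results}

For an integer $k\ge1$, call $G$ \emph{$k$-sparse} if $|E(H)|\le k|V(H)|$ for every subgraph $H$. Equivalently, the maximum average degree of $G$ is at most $2k$. Forests are $1$-sparse, planar graphs are $3$-sparse, and $k$-degenerate graphs are $k$-sparse. The random graph $G(n,d/n)$ is $O(1+d)$-sparse with high probability.

We say that a vertex $v$ has \emph{activity at most $\lambda_v$} if there is a spin $s_v$, its \emph{safe spin}, such that
\begin{equation}\label{eq:safe}
\mu(\sigma_v\ne s_v\mid\sigma_{V\setminus v}=\tau)\le\lambda_v\,\mu(\sigma_v=s_v\mid\sigma_{V\setminus v}=\tau)
\end{equation}
for every feasible $\tau$. Nothing is assumed about the other spins, which may be arbitrarily unlikely. In the three examples above the activities are bounded independently of the graph. For the hardcore model they are at most the fugacity.

We first state our main result in its simplest form.

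\begin{theorem}\label{thm:sparse}
Let $G$ be $k$-sparse, and suppose that every vertex has activity at most $\lambda$. If $\mu$ is $C$-spectrally independent, then
\[
\gamma\ \ge\ \frac{1}{2(1+\lambda)\max\{1,20k\lambda\}^{C}}\cdot\frac1n .
\]
\end{theorem}

The bound depends on neither $\Delta$ nor $q$. The general form needs safe spins only on a chosen set $R$ of vertices, and weights each neighbor by its activity.

\begin{theorem}\label{thm:main}
Let $V=W\sqcup R$. Suppose that $G[W]$ has maximum degree at most $D$, and that each $v\in R$ has activity at most $\lambda_v\le\lambda$. Orient each edge that meets $R$ towards an endpoint in $R$, and suppose that
\begin{equation}\label{eq:load}
\sum_{v:\,u\to v}\lambda_v\le\kappa\qquad\text{for every }u\in V .
\end{equation}
Let $\mu$ be $(C,\eta)$-spectrally independent. Put $B=4(2eD)^C(1-\eta)^{-\lfloor C\rfloor-1}$ if $D\ge1$, and $B=1$ if $D=0$. Then
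\[
\gamma\ \ge\ \frac{1}{2\max\{1+\lambda,B\}\,\max\{1,20\kappa(1+BD)\}^{C}}\cdot\frac1n .
\]
If $D=0$, then $C$-spectral independence suffices.
\end{theorem}

\begin{remark}
Taking $R=\emptyset$ gives, for every spin system and every $n$,
\begin{equation}\label{eq:deg}
\gamma\ \ge\ \frac{(1-\eta)^{\lfloor C\rfloor+1}}{8(2e\Delta)^C}\cdot\frac1n ,
\end{equation}
which improves \eqref{eq:JPV}. This case only tightens the argument of \cite{CLV,JPV} (cf.\ the exposition in \cite{CSV}). The new content is that the degrees in $R$ play no role. For instance, let $G$ be $k$-sparse and let $R$ consist of the vertices of degree greater than $D$. Then one can take $\kappa=\lambda\max\{k,D\}$, and the gap is $\Omega(1/n)$ with a constant depending only on $C,\eta,k,D,\lambda$.
\end{remark}

For small activities no hypothesis of spectral independence is needed, and in general it is exactly the right hypothesis.

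\begin{theorem}\label{thm:app}
Let $G$ be $k$-sparse, and suppose that every vertex has activity at most $\lambda$.
\begin{enumerate}
\item If $\lambda\le1/(20k)$, then $\gamma\ge1/(3n)$.
\item Let $C$ be the least constant for which $\mu$ is $C$-spectrally independent. Let $K\geq1$ be the least constant such that every pinning with $m\ge1$ free vertices has gap at least $1/(Km)$. Then
\[
1+C\le K\le2(1+\lambda)\max\{1,20k\lambda\}^C .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The inequality $1+C\le K$ is due to Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}. Part~1 applies to bipartite graphs with degrees at most $k$ on one side and no restriction on the other. The optimal gap of \cite{CF} holds for a larger range of $\lambda$, but needs the two maximum degrees to be comparable.

For the hardcore model a fixed fraction below the uniqueness threshold, one has $k\lambda=O(1)$ and $C=O(1)$ \cite{CLV2}. So Theorem~\ref{thm:sparse} also recovers the optimal gap of \cite{CFYZ} for this model, using spectral independence at a single fugacity.
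\end{remark}

Our last two results mark the limits of Theorem~\ref{thm:main}. First, the exponent cannot be lowered when $C$ is an integer, either in Theorem~\ref{thm:sparse} or in \eqref{eq:deg}.

\begin{theorem}\label{thm:sharp}
Let $C,m\ge1$ be integers, let $k=(C+2)m$, and let $0<\lambda\le1/2$. There is a graph of maximum degree less than $k$ on which the hardcore model with fugacity $\lambda$ is $(C,\lambda)$-spectrally independent and
\[
\gamma\ \le\ (C+1)\Big(\frac{C+2}{k\lambda}\Big)^{C}\cdot\frac1n .
\]
\end{theorem}

Second, the most optimistic strengthening of \eqref{eq:JPV}, with sparsity in place of $\Delta$ and no further hypothesis, is false. A single vertex of large degree without bounded activity is enough to break it.

\begin{theorem}\label{thm:star}
Let $C>0$, $\eta\in(0,1)$ and $0<a<\frac{C^2}{2(1+C)}$. There is a constant $K$ such that every graph of maximum degree $\Delta\ge1$ carries a $(C,\eta)$-spectrally independent spin system with $\gamma\le K\Delta^{-a}/n$.
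\end{theorem}

\begin{remark}
Together with \eqref{eq:deg}, this shows that for fixed $C\ge1$ and $\eta$, the worst gap on \emph{any} given graph is $\Delta^{-\Theta(C)}/n$. The number of spins in the construction grows with $\Delta$. Other examples showing the limits of spectral independence appear in \cite{Liu} and \cite[Section~8]{GP}.
\end{remark}

\subsection{Concluding remarks and future directions}

We have shown that, in the presence of safe spins, the loss in passing from spectral independence to a spectral gap is governed by the density of the graph and not by its largest degree. Three questions remain open.

(i) For a bounded number of spins, we could not decide whether the safe spin is needed; Theorem~\ref{thm:star} does not apply there. (ii) The graphs in Theorem~\ref{thm:sharp} contain large cliques. For the hardcore model, can $k$ be replaced by a function of the clique number? (iii) As in \cite{JPV}, we bound only the spectral gap, so for the hardcore model at fixed fugacity the worst-case mixing time that follows is $O(n^2)$. Is it in fact nearly linear?

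We do not claim that the exponent $C$ is sharp for non-integer $C$. Nor do we claim sharpness for the factor $D^{O(C^2)}$ that arises when $W$ and $R$ are both present.

\section{Preliminaries}

\subsection{Variance and the spectral gap}

Functions are defined on the support of $\mu$, and norms and inner products are those of $L^2(\mu)$. For $U\subseteq V$, put
\[
P_Uf=\E[f\mid\sigma_{V\setminus U}],\qquad\Var_U(f)=\|f-P_Uf\|^2 .
\]
The Glauber dynamics has transition operator $\frac1n\sum_vP_v$, which is positive semidefinite. Hence
\begin{equation}\label{eq:gap}
n\gamma=\min_{f}\frac{\sum_{v\in V}\Var_v(f)}{\Var(f)} ,
\end{equation}
where the minimum is over non-constant $f$. We say that $\mu$ satisfies \emph{approximate tensorization} with constant $K$ if $\Var(f)\le K\sum_v\Var_v(f)$ for all $f$.

A \emph{pinning} $\tau$ is a feasible assignment of spins to $V\setminus U$, for some set $U$ of \emph{free} vertices. The conditional distribution $\mu^\tau$ is the Gibbs distribution of a spin system on $G[U]$. It is a product over the components $U_1,\dots,U_r$ of $G[U]$, so the Efron--Stein inequality gives
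\begin{equation}\label{eq:ES}
\Var_U(f)\le\sum_i\Var_{U_i}(f).
\end{equation}

\subsection{Spectral independence}

For a pinning $\tau$ with free set $U$, the \emph{influence matrix} $\Psi^\tau$ is indexed by the pairs $(u,i)$ with $u\in U$ and $\mu^\tau(\sigma_u=i)>0$. Its entries are
\[
\Psi^\tau((u,i),(v,j))=\mu^\tau(\sigma_v=j\mid\sigma_u=i)-\mu^\tau(\sigma_v=j)
\]
for $u\ne v$, and $0$ for $u=v$.

\begin{definition}\label{def:SI}
Let $C\ge0$ and $0\le\eta<1$. The distribution $\mu$ is \emph{$C$-spectrally independent} if the largest eigenvalue of $\Psi^\tau$ is at most $C$ for every pinning $\tau$. It is \emph{$(C,\eta)$-spectrally independent} if this eigenvalue is always at most $\min\{C,\eta(|U|-1)\}$.
\end{definition}

The matrix $\Psi^\tau$ is self-adjoint for the inner product weighted by the marginals, and its quadratic form is $\sum_{u\ne v}\Cov(\phi_u(\sigma_u),\phi_v(\sigma_v))$. So for $c\ge0$, its largest eigenvalue is at most $c$ if and only if
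\begin{equation}\label{eq:SI}
\Var_{\mu^\tau}\Big(\sum_{v\in U}\phi_v(\sigma_v)\Big)\le(1+c)\sum_{v\in U}\Var_{\mu^\tau}\big(\phi_v(\sigma_v)\big)
\qquad\text{for all }\phi_v:[q]\to\mathbb R .
\end{equation}

In Section~\ref{sec:app} we use the \emph{maximal correlation} $\rho(X,Y)$, the largest correlation coefficient between a function of $X$ and a function of $Y$. If any two free spins have maximal correlation at most $\eta$, then \eqref{eq:SI} holds with $c=\eta(|U|-1)$. We also need the following.

\begin{fact}[{\cite{Wit}}]\label{fact:Wit}
If the pairs $(X_j,Y_j)$ are independent, then $\rho((X_j)_j,(Y_j)_j)=\max_j\rho(X_j,Y_j)$.
\end{fact}

\section{Spectral gap of the Glauber dynamics via spectral independence}

The proof of \eqref{eq:JPV} pins random vertices until the free ones fall into small components. This takes a free fraction of order $1/\Delta$, even on a star, and that is the source of the factor $\Delta^{O(C)}$.

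We stop much earlier, while the components are still large, and then \emph{forget} which vertices were pinned to their safe spin. The result is a spin system with small activities. The forgetting is the step of the field dynamics of \cite{CFYZ}, and comparing a coarse observation with an ordinary pinning is an idea also used in \cite{GP}.

The main new step is Proposition~\ref{prop:small}, which shows that small activities force a gap on any sparse graph. We prove it by expanding the square of a generator, as in the Bochner method of \cite{BCDP}; see \cite{CL} for a recent local criterion in this spirit. We estimate all the edges entering a vertex together. The error is then absorbed by the non-negative terms coming from non-adjacent pairs.

\subsection{Block factorization of variance}

We use two known ingredients, in a form without rounding losses. The first is the uniform block factorization of \cite{AL,CLV} (cf.\ \cite{CE}), and the second is the argument of \cite{JPV}. Both are proved in Appendix~\ref{app}.

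\begin{lemma}\label{lem:block}
Let $\mu$ be $C$-spectrally independent, and let $U$ contain each vertex independently with probability $\theta\in(0,1]$. Then $\theta^{1+C}\Var(f)\le\E_U\Var_U(f)$ for all $f$.
\end{lemma}

\begin{lemma}\label{lem:bdd}
Let $\mu$ be $(C,\eta)$-spectrally independent. If the free set of a pinning $\tau$ induces a graph of maximum degree at most $D$, then $\mu^\tau$ satisfies approximate tensorization with the constant $B$ of Theorem~\ref{thm:main}. For $D=0$ this holds without spectral independence.
\end{lemma}

\subsection{Spin systems with small activities}\label{sec:small}

This subsection does not use spectral independence. We keep the partition $V=W\sqcup R$, the orientation, and the parameters $D,\lambda_v,\kappa$ of Theorem~\ref{thm:main}, and we let $B>0$ be any constant.

For $v\in R$, let $\sigma^v$ be $\sigma$ with the spin at $v$ reset to $s_v$, and put $f^v(\sigma)=f(\sigma^v)$. By \eqref{eq:safe}, $\sigma^v$ is feasible whenever $\sigma$ is, and for every $H\ge0$,
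\begin{equation}\label{eq:reset}
\E\big[\one_{\{\sigma_v\ne s_v\}}H(\sigma^v)\big]\le\lambda_v\,\E[H].
\end{equation}
Define positive semidefinite operators $L_v$ on $L^2(\mu)$ by
\[
\langle f,L_vg\rangle=\E[(f-f^v)(g-g^v)]\quad(v\in R),\qquad L_u=B(I-P_u)\quad(u\in W).
\]
For $A\subseteq V$, put $L_A=\sum_{v\in A}L_v$ and $\cE_A(f)=\langle f,L_Af\rangle$. Write $L=L_V$ and $\cE=\cE_V$.

For $v\in R$ we have $L_vf=f-f^v$ on $\{\sigma_v\ne s_v\}$, and $f-f^v$ vanishes elsewhere. Therefore
\begin{equation}\label{eq:diag}
\|L_vf\|^2\ge\cE_v(f).
\end{equation}
A function on $[q]$ has variance $\sum_{i<j}p_ip_j(f_i-f_j)^2\ge p_{s}\sum_ip_i(f_i-f_s)^2$ under a distribution $p$, for any spin $s$. Since $s_v$ has conditional probability at least $1/(1+\lambda_v)$, it follows that
\begin{equation}\label{eq:compare}
\cE_v(f)\le(1+\lambda_v)\Var_v(f)\qquad(v\in R).
\end{equation}

Finally, let $u\ne v$ be non-adjacent. Given the other spins, $\sigma_u$ and $\sigma_v$ are independent, and $L_u,L_v$ act on different tensor factors. So they commute, and
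\begin{equation}\label{eq:commute}
\langle L_uf,L_vf\rangle\ge0 .
\end{equation}

For adjacent vertices this inner product can be negative. The next lemma bounds a whole sum of such terms, with no loss in the number of terms.

\begin{lemma}\label{lem:star}
For $c\in R$ and any $A\subseteq V\setminus\{c\}$,
\[
\langle L_cf,L_Af\rangle\ \ge\ -\frac{\lambda_c}{4}\,\cE_A(f)-\sqrt{\lambda_c\,\cE_c(f)}\;\|L_Af\| .
\]
\end{lemma}

\begin{proof}
Let $J=\one_{\{\sigma_c\ne s_c\}}$, $g=f-f^c$ and $h=Jf^c$. Then $g=Jg$, $Jf=g+h$ and $\|g\|^2=\cE_c(f)$. By the definition of $L_c$,
\begin{equation}\label{eq:split}
\langle L_cf,L_Af\rangle=\langle g,L_Af\rangle-\langle g,(L_Af)^c\rangle .
\end{equation}
By Cauchy--Schwarz and \eqref{eq:reset},
\[
|\langle g,(L_Af)^c\rangle|\le\|g\|\,\|J(L_Af)^c\|\le\sqrt{\lambda_c\,\cE_c(f)}\;\|L_Af\| .
\]
The operator $L_A$ does not change the spin at $c$, so it commutes with multiplication by $J$. Hence
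\[
\langle g,L_Af\rangle=\langle g,L_A(g+h)\rangle=\cE_A\big(g+\tfrac12h\big)-\tfrac14\cE_A(h)\ge-\tfrac14\cE_A(h).
\]

It remains to show that $\cE_u(h)\le\lambda_c\,\cE_u(f)$ for each $u\in A$. If $u\in R$, then $h-h^u=J(f-f^u)^c$, and the claim follows from \eqref{eq:reset}. If $u\in W$, then the function $J(P_uf)^c$ does not depend on $\sigma_u$. Using \eqref{eq:reset} again,
\[
\Var_u(h)\le\|h-J(P_uf)^c\|^2=\|J(f-P_uf)^c\|^2\le\lambda_c\Var_u(f). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
Suppose that for every feasible assignment of spins to $R$, the conditional distribution on $W$ satisfies approximate tensorization with constant $B$. If $\kappa(1+BD)\le1/20$, then $\Var(f)\le2\,\cE(f)$ for all $f$.
\end{proposition}

\begin{proof}
If $\cE(f)=0$, then $f$ depends only on $\sigma_R$ and is unchanged by resetting any vertex of $R$, so $f$ is constant. It is therefore enough to prove $\|Lf\|^2\ge\frac12\cE(f)$ for all $f$, since this puts every non-zero eigenvalue of $L$ at $1/2$ or above.

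Fix $f$, and abbreviate $\cE_A=\cE_A(f)$ and $\Gamma_{uv}=\langle L_uf,L_vf\rangle$. For $c\in R$, let
\[
A_c=\{u:\ u\to c\text{ and }\Gamma_{uc}<0\},\qquad T=-\sum_{c\in R}\langle L_cf,L_{A_c}f\rangle .
\]
Thus $T\ge0$ is the sum of the negative parts of $\Gamma$ over the edges that meet $R$.

By assumption, every non-zero eigenvalue of $L_W$ is at least $1$, so $\|L_Wf\|^2\ge\cE_W$. Together with \eqref{eq:diag} and \eqref{eq:commute}, this gives
\begin{equation}\label{eq:one}
\|Lf\|^2\ \ge\ \|L_Wf\|^2+\sum_{v\in R}\|L_vf\|^2-2T\ \ge\ \cE-2T .
\end{equation}

Next, put $S=\sum_{c\in R}\lambda_c\|L_{A_c}f\|^2$. Sum Lemma~\ref{lem:star} over $c$, and use \eqref{eq:load} and Cauchy--Schwarz:
\begin{equation}\label{eq:two}
T\le\frac14\sum_{c\in R}\lambda_c\,\cE_{A_c}+\sum_{c\in R}\sqrt{\cE_c}\,\sqrt{\lambda_c}\,\|L_{A_c}f\|\le\frac\kappa4\,\cE+\sqrt{\cE S}.
\end{equation}

To bound $S$, expand it over ordered pairs as $S=\sum_{u,v}m_{uv}\Gamma_{uv}$, where
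\[
m_{uv}=\sum_{c:\,u,v\in A_c}\lambda_c\in[0,\kappa]
\]
by \eqref{eq:load}. Writing $\Gamma^{\pm}$ for the positive and negative parts,
\[
S\le\kappa\sum_{u,v}\Gamma^+_{uv}=\kappa\Big(\|Lf\|^2+\sum_{u,v}\Gamma^-_{uv}\Big).
\]
By \eqref{eq:commute}, only adjacent pairs contribute to the last sum. The edges meeting $R$ contribute $2T$. For $u,v\in W$ we have
\[
|\Gamma_{uv}|\le\tfrac12\big(\|L_uf\|^2+\|L_vf\|^2\big)=\tfrac B2(\cE_u+\cE_v),
\]
so the edges inside $W$ contribute at most $BD\,\cE$. Hence
\begin{equation}\label{eq:three}
S\le\kappa\big(\|Lf\|^2+2T+BD\,\cE\big).
\end{equation}

Suppose that $\|Lf\|^2<\cE/2$. By \eqref{eq:one}, $0<\cE<4T$. Then \eqref{eq:three} gives $S\le4\kappa(1+BD)T\le T/5$, and \eqref{eq:two} gives
\[
T\le\Big(\frac1{20}+\frac2{\sqrt5}\Big)T<T ,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sparse} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
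Let $\theta=1/\max\{1,20\kappa(1+BD)\}$. Draw $\sigma\sim\mu$, and independently let $U$ contain each vertex with probability $\theta$. Define
\[
F=U\cup\{v\in R:\sigma_v=s_v\},\qquad O=(F,\sigma_{V\setminus F}).
\]
The observation $O$ is a function of $(U,\sigma_{V\setminus U})$. So by the law of total variance and Lemma~\ref{lem:block},
\begin{equation}\label{eq:retain}
\E\Var(f\mid O)\ \ge\ \E_U\Var_U(f)\ \ge\ \theta^{1+C}\Var(f).
\end{equation}

We now identify the conditional distribution $\mu^O$ of $\sigma$ given $O$. Given $\sigma$, the set $F$ contains every $v\in R$ with $\sigma_v=s_v$, and contains each other vertex independently with probability $\theta$. By Bayes' rule, on configurations that agree with $O$ outside $F$,
\[
\mu^O(\sigma)\propto\mu(\sigma)\,\theta^{|\{v\in F\cap R\,:\,\sigma_v\ne s_v\}|}.
\]
This is a spin system on $G[F]$ in which each $v\in F\cap R$ has activity at most $\theta\lambda_v$. So \eqref{eq:load} holds with $\theta\kappa$ in place of $\kappa$, and $\theta\kappa(1+BD)\le1/20$.

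Given the spins on $F\cap R$, the distribution on $F\cap W$ is a pinning of $\mu$. By Lemma~\ref{lem:bdd}, it satisfies approximate tensorization with constant $B$. Also, the conditional law of a spin in $F\cap W$ given all the others is the same under $\mu^O$ as under $\mu$. Proposition~\ref{prop:small} therefore applies to $\mu^O$ and gives
\[
\Var(f\mid O)\le2\sum_{v\in F\cap R}\E\big[(f-f^v)^2\mid O\big]+2B\sum_{u\in F\cap W}\E\big[(f-P_uf)^2\mid O\big].
\]

Average this over $O$. Given $\sigma$, a vertex of $W$ lies in $F$ with probability $\theta$. So does a vertex $v\in R$ with $\sigma_v\ne s_v$, while $f-f^v=0$ if $\sigma_v=s_v$. Using \eqref{eq:compare},
\[
\E\Var(f\mid O)\le2\theta\Big(\sum_{v\in R}\cE_v(f)+B\sum_{u\in W}\Var_u(f)\Big)\le2\theta\max\{1+\lambda,B\}\sum_{v\in V}\Var_v(f).
\]
Together with \eqref{eq:retain} and \eqref{eq:gap}, this proves the theorem.
\end{proof}

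\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Hakimi's theorem \cite{Hak}, a $k$-sparse graph has an orientation with all out-degrees at most $k$. Apply Theorem~\ref{thm:main} with $R=V$, $D=0$ and $\kappa=k\lambda$.
\end{proof}

\section{Applications and examples}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:app}}

For part~1, orient $G$ as above and apply Proposition~\ref{prop:small} with $R=V$, $D=0$ and $\kappa=k\lambda$. By \eqref{eq:compare}, $n\gamma\ge1/(2+2\lambda)\ge1/3$.

For part~2, pinning preserves sparsity, the activity bound and spectral independence. So the upper bound on $K$ is Theorem~\ref{thm:sparse}. For the lower bound, apply approximate tensorization under $\mu^\tau$ to $f=\sum_v\phi_v(\sigma_v)$. Since $\Var_v(f)=\Var_v(\phi_v)\le\Var(\phi_v)$, this gives \eqref{eq:SI} with $1+c=K$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $d=C+1$. The graph has two sides, $V_+$ and $V_-$. Each side is a disjoint union of $d$ cliques of size $m$, and all edges between the sides are present. Then $n=2dm$, and every degree is $(d+1)m-1<k$. Spins take values in $\{0,1\}$, with $1$ meaning occupied.

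\emph{Spectral independence.} Apart from deterministic spins, a pinning gives the hardcore model on an induced subgraph, so we consider such a subgraph. Let $\E_\pm$ denote expectation in the hardcore model on its part in $V_\pm$. Let $w_\pm\le1$ be the probability that the independent set is contained in $V_\pm$. A linear function $f=\sum_va_v\sigma_v$ vanishes on the empty set, so
\[
\Var(f)\le\E f^2=w_+\E_+f^2+w_-\E_-f^2 .
\]
Under $\E_+$, write $f=\sum_if_i$ as a sum over at most $d$ cliques. The terms are independent, so
\[
\E_+f^2=\sum_i\Var_+(f_i)+\Big(\sum_i\E_+f_i\Big)^2\le\sum_i\big(\E_+f_i^2+(d-1)(\E_+f_i)^2\big).
\]
Suppose that clique $i$ has $m_i$ vertices. Each is occupied with probability $p=\lambda/(1+m_i\lambda)$ under $\E_+$. By Cauchy--Schwarz, the $i$th summand is at most $p(1+(d-1)m_ip)\sum_va_v^2$, where $v$ ranges over the clique. Since $\lambda\le1/2\le(d-1)/d$,
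\[
1+(d-1)m_ip=d-(d-1)p/\lambda\le d(1-p).
\]
Moreover $w_+p(1-p)\le w_+p(1-w_+p)=\Var(\sigma_v)$. The same bounds hold on $V_-$. Hence $\Var(f)\le d\sum_va_v^2\Var(\sigma_v)$, which is \eqref{eq:SI} with $c=C$.

For two non-constant spins, $\rho(\sigma_u,\sigma_v)^2$ is the product of
\[
\mu^\tau(\sigma_v=1\mid\sigma_u=1)-\mu^\tau(\sigma_v=1\mid\sigma_u=0)
\]
and the same quantity with $u$ and $v$ exchanged. All these probabilities lie in $[0,\lambda]$, so $\rho(\sigma_u,\sigma_v)\le\lambda$. Thus $\mu$ is $(C,\lambda)$-spectrally independent.

\emph{The gap.} Let $f$ be $\pm1$ on the non-empty independent sets in $V_\pm$, and $0$ on the empty set. The partition function is $Z=2(1+m\lambda)^d-1$, and $\Var(f)=(Z-1)/Z\ge2(m\lambda)^d/Z$. Only moves to or from the empty set change $f$, so
\[
\sum_v\Var_v(f)=\frac{n\lambda}{(1+\lambda)Z}\le\frac{2dm\lambda}{Z}.
\]
By \eqref{eq:gap}, $n\gamma\le d(m\lambda)^{-C}$. \qed

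\subsection{Proof of Theorem \ref{thm:star}}

It suffices to build the system on a star with leaves $[N]$, where $N=\Delta$. The other edges of the graph get trivial interactions, and the other vertices get a constant spin.

The center will hold a bit $Y$, about which the leaves carry many weak parity checks. Under any pinning, the free leaves taken one at a time reveal a bounded total amount of information about $Y$. All the leaves together reveal an amount of order $\log N$.

\emph{Construction.} Let $\alpha=2a$ and $r=\lceil4\alpha/\eta^2\rceil$. For non-empty $T\subseteq[N]$, put
\[
\omega_T=\alpha\int_0^1t^{|T|-1}(1-t)^{N+r-|T|}\,dt .
\]
By the binomial theorem, for $u\in U\subseteq[N]$,
\begin{equation}\label{eq:weights}
\sum_{T:\,T\cap U=\{u\}}\omega_T=\frac{\alpha}{|U|+r},\qquad
\sum_T\omega_T=\sum_{i=1}^N\frac{\alpha}{r+i}\ge\alpha\log\frac{N}{r+1}.
\end{equation}
Let $\varepsilon>0$ be sufficiently small in terms of all the other parameters, including $N$. For each $T$, create $\lfloor\omega_T/\varepsilon^2\rfloor$ \emph{checks} with support $T$. A check $j$ with support $T_j$ has its own bits $X_{u,j}\in\{\pm1\}$, for $u\in T_j$.

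Let $Y\in\{\pm1\}$ be uniform. Given $Y$, do the following independently for each check $j$.
\begin{itemize}
\item With probability $1-\varepsilon$, draw its bits uniformly and set $Z_j=\bot$.
\item With probability $\varepsilon$, draw its bits uniformly subject to $\prod_uX_{u,j}=Y$, and let $Z_j$ record them.
\end{itemize}
The spin of the center is $(Y,(Z_j)_j)$, and the spin of leaf $u$ is $(X_{u,j})_{j:\,u\in T_j}$. The leaves are independent given the center, so this is a spin system on the star. Given $Y$, the bits of check $j$ have density $1+\varepsilon Y\prod_uX_{u,j}$ with respect to the uniform distribution.

We use one elementary formula. Suppose that $Y$ has a non-degenerate distribution $\pi$, and that $X$ has law $p_\pm$ given $Y=\pm1$. Then
\begin{equation}\label{eq:binary}
1-\rho(Y,X)^2=\frac{\E\Var(Y\mid X)}{\Var(Y)}=\sum_x\frac{p_+(x)p_-(x)}{\pi_+p_+(x)+\pi_-p_-(x)} .
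\end{equation}
Put $b=\sum_x\sqrt{p_+(x)p_-(x)}$. The right side of \eqref{eq:binary} is at least $b^2$ by Cauchy--Schwarz. If $\pi$ is uniform, it is at most $b$ by the AM--GM inequality. The quantity $b$ is multiplicative over conditionally independent observations, and it equals $\sqrt{1-\varepsilon^2}$ for a bit with conditional mean $\pm\varepsilon Y$.

\emph{Spectral independence.} If the center is pinned, the free leaves are independent. So let the center be free, let $U$ be the set of free leaves, and condition on the pinning throughout.

First condition also on $Y$. The checks remain independent. In a check that meets $U$, the free bits have density $1\pm\varepsilon\prod_{u\in T_j\cap U}X_{u,j}$, and $Z_j\ne\bot$ with probability $\varepsilon$. Two free bits of the check thus have maximal correlation at most $\varepsilon$. A free bit has variance at least $1-\varepsilon^2$, and its conditional mean given $Z_j$ has second moment $\varepsilon$. So its maximal correlation with $Z_j$ is at most $\delta=\sqrt{2\varepsilon}$. By Fact~\ref{fact:Wit}, any two free spins have maximal correlation at most $\delta$ given $Y$.

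Now let $\rho_v=\rho(Y,\sigma_v)$. Given $Y$, the bits of a leaf $u\in U$ are independent. They are uniform unless $T_j\cap U=\{u\}$, in which case they have mean $\pm\varepsilon Y$. By \eqref{eq:weights} and \eqref{eq:binary}, $\rho_u^2\le\alpha/(|U|+r)$. In particular,
\[
\sum_{u\in U}\rho_u^2\le\alpha,\qquad\rho_u\le\eta/2\quad(u\in U).
\]
The law of total covariance gives $\rho(\sigma_u,\sigma_v)\le\rho_u\rho_v+\delta$ for distinct free vertices $u,v$. At least one of them is a leaf, so this is at most $\eta$ for small $\varepsilon$.

Given functions $\phi_v$, let $x^2$ be the variance of the one at the center, and let $y^2$ be the sum of the variances of those at the free leaves. By Cauchy--Schwarz,
\[
\sum_{u\ne v}\Cov(\phi_u,\phi_v)\le2\sqrt\alpha\,xy+\alpha y^2+N\delta(x^2+y^2).
\]
The largest eigenvalue of the form $2\sqrt\alpha\,xy+\alpha y^2$ is the positive solution $z$ of $z^2/(1+z)=\alpha$. Since $\alpha<C^2/(1+C)$, we have $z<C$, and so $z+N\delta\le C$ for small $\varepsilon$. Thus the system is $(C,\eta)$-spectrally independent.

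\emph{The gap.} Take $f=Y$, which has variance $1$ and changes only when the center is updated. Let $M$ be the number of checks. Each check contributes a factor $\sqrt{1-\varepsilon^2}$ to $b$ for the joint observation of all the leaves. By \eqref{eq:gap}, \eqref{eq:binary} and \eqref{eq:weights}, for small $\varepsilon$,
\[
n\gamma\le\E\Var(Y\mid\sigma_{[N]})\le(1-\varepsilon^2)^{M/2}\le2\exp\Big(-\frac12\sum_T\omega_T\Big)\le2\Big(\frac{r+1}{\Delta}\Big)^{a}. \qquad\qed
\]

\appendix
\section{Proofs of Lemmas \ref{lem:block} and \ref{lem:bdd}}\label{app}

Fix $U\subseteq V$, and suppose that \eqref{eq:SI} holds with constant $c$ for all pinnings with free set $U$. For $v\in U$, put $\phi_v=P_{U\setminus v}f-P_Uf$. Given $\sigma_{V\setminus U}$, this is a function of $\sigma_v$ with mean zero. By orthogonality,
\[
\|\phi_v\|^2=\langle f-P_Uf,\phi_v\rangle=\Var_U(f)-\Var_{U\setminus v}(f).
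\]
By Cauchy--Schwarz and \eqref{eq:SI},
\[
\Big(\sum_{v\in U}\|\phi_v\|^2\Big)^2\le\Var_U(f)\,\Big\|\sum_{v\in U}\phi_v\Big\|^2\le(1+c)\Var_U(f)\sum_{v\in U}\|\phi_v\|^2 .
\]
Therefore
\begin{equation}\label{eq:step}
\sum_{v\in U}\big(\Var_U(f)-\Var_{U\setminus v}(f)\big)\le(1+c)\Var_U(f).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\psi(\theta)=\E_U\Var_U(f)$. Differentiating one coordinate at a time and using \eqref{eq:step},
\[
\theta\psi'(\theta)=\E_U\sum_{v\in U}\big(\Var_U(f)-\Var_{U\setminus v}(f)\big)\le(1+C)\psi(\theta).
\]
So $\theta^{-1-C}\psi(\theta)$ is non-increasing on $(0,1]$, and $\psi(1)=\Var(f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bdd}]
The case $D=0$ is \eqref{eq:ES}, so let $D\ge1$. Replacing $\mu$ by $\mu^\tau$, we may assume that all vertices are free. For $|U|=m\ge2$, inequality \eqref{eq:step} with $c=\min\{C,\eta(m-1)\}$ reads
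\[
(m-1-c)\Var_U(f)\le\sum_{v\in U}\Var_{U\setminus v}(f).
\]
By induction on $m$, we get $\Var_U(f)\le a_m\sum_{v\in U}\Var_v(f)$, where
\[
a_m=\prod_{j=1}^{m-1}\big(1-\min\{\eta,C/j\}\big)^{-1}.
\]
Let $d=\lfloor C\rfloor+1$. Bound the factors with $j\le d$ by $(1-\eta)^{-1}$, and the others by $j/(j-d)$. This gives
\[
a_m\le(1-\eta)^{-d}\Big(1+\binom{m-1}{d}\Big).
\]

Let $U$ contain each vertex independently with probability $\theta=1/(2eD)$. A vertex lies in at most $(eD)^{m-1}$ connected sets of size $m$ \cite[Lemma~2.1]{BCKL}. So it lies in a component of $G[U]$ of size $m$ with probability at most $\theta\,2^{1-m}$. By Lemma~\ref{lem:block} and \eqref{eq:ES},
\[
\theta^{1+C}\Var(f)\le\theta\sum_{m\ge1}2^{1-m}a_m\sum_v\Var_v(f)\le4\theta(1-\eta)^{-d}\sum_v\Var_v(f),
\]
where we used $\sum_{i\ge0}2^{-i}\binom id=2$.
\end{proof}

\end{document}
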